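\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\def\d{\partial}
\def\e{{\rm e}}
\def\mn{_{\mu\nu}}
\def\MN{^{\mu\nu}}
\def\S{{\mathbb S}}
\def\cR{{\cal R}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\half{{\tfrac12}}
\def\noi{\medskip\noindent}
\def\rf{\eqref}

\begin{document}

\title{Spherical extra dimensions in nonlinear multidimensional gravity:
       stability of the whole Kaluza--Klein spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We examine the space-times $dS_4\times\S^n$ and their 4D-flat limit in
  curvature-nonlinear gravity, allowing for arbitrary linear perturbations of the
  metric and using no slow-change approximation. First, we show that the Lagrangian
  $F(R)+c_1R_{AB}R^{AB}+c_2R_{ABCD}R^{ABCD}$ has no stable vacuum of this kind with a
  small effective cosmological constant, and that in Lovelock gravity of any order the
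  masses of an infinite tower of vector fields are set by the Hubble constant.
  Second, we remove both obstacles. For every $n\ge2$ we give a cubic Lagrangian with
  flat 4D space-time, and a quintic one with any sufficiently small positive
  cosmological constant, whose entire classical spectrum is free of ghosts and
  tachyons and has a gap of the order of the inverse radius of $\S^n$. The spectrum is
  found in closed form. The Casimir energy is included in the background equations
  and, as a potential, in the homogeneous mode.
\end{abstract}

\section{Introduction. Basic equations}

  A Kaluza--Klein theory needs a state in which the extra dimensions are small, the 4D
  curvature is far smaller than theirs, and perturbations do not grow.
  Curvature-nonlinear Lagrangians have long been studied as a way of obtaining such a
  state from gravity alone \cite{Wett,MH,BR,CGTW}. In particular, Bolokhov and
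  Bronnikov \cite{BB} (see also \cite{BB18}) combined the Lagrangian
\begin{equation}                                                  \label{quad}
     L = F(R) + c_1R_{AB}R^{AB} + c_2R_{ABCD}R^{ABCD}
\end{equation}
  with the Casimir energy of a sphere \cite{CW}. In the slow-change approximation they
  found a minimum of the effective potential with an arbitrarily small 4D cosmological
  constant.

  Such a minimum tests only the overall size of the extra space. Recent positive
  results also concern modes that are constant over the extra space. Ohashi
  \cite{Ohashi} has found Minkowski vacua of cubic Lovelock gravity, with at least six
  extra dimensions, in which the 4D graviton and the size modulus are well behaved.
  Aguilar {\it et al} \cite{Aguilar} have found a cubic 7D theory in which
  $dS_4\times\S^3$ is stable under homogeneous perturbations. Further modes were
  studied by Reuter and Wetterich for flat 4D space-time \cite{RW87,RW88}, and by
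  De~Felice and Larrouturou \cite{DL}, who found ghosts among the tensor modes of the
  compactified de Sitter attractors of Einstein--Gauss--Bonnet gravity.

  In this paper we construct purely gravitational models that are stable under
  {\it all} linear perturbations, have a mass gap, and admit an arbitrarily small 4D
  curvature. We know of no earlier spherical compactification in pure gravity for
  which this has been shown. The background, of dimension $D=4+n$ with $n\ge2$, is
\begin{equation}                                                  \label{ds}
     ds^2 = g\mn dx^\mu dx^\nu + r^2 d\Omega_n^2 ,
\end{equation}
  where $r$ is constant and $g\mn$, of signature $(-+++)$, is the de Sitter metric
  with Hubble constant $H$, or the Minkowski metric if $H=0$. We put $h=H^2r^2<1$ and,
  except where $r$ is shown, use units with $c=\hbar=r=1$. The action is
\begin{equation}                                                  \label{act}
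     S = \half m_D^{D-2}\int\!\sqrt{g_D}\,d^Dx\,L, \qquad
     L = \sum_{i\ge0}\alpha_i\cL_i - 2\tr Q(\cR).
\end{equation}
  Here $m_D=1/r_0$ is the $D$-dimensional Planck mass, $\alpha_0=-2\Lambda_D$, and
\[
     \cL_i = 2^{-i}\,\delta^{A_1\ldots A_{2i}}_{B_1\ldots B_{2i}}\,
             R^{B_1B_2}{}_{A_1A_2}\cdots R^{B_{2i-1}B_{2i}}{}_{A_{2i-1}A_{2i}}
\]
  are the Lovelock invariants \cite{Lovelock}, so that $\cL_1=R$ and $\cL_2$ is the
  Gauss--Bonnet term. The operator $\cR$ acts on two-forms by
  $\omega^{AB}\mapsto\half R^{AB}{}_{CD}\omega^{CD}$, and $Q$ is a polynomial. (Traces
  of functions of $\cR$ were used for another purpose in \cite{SW}.) On the derivative
  $q=Q'$ we impose
\begin{equation}                                                  \label{qcond}
     q(0)=q'(0)=q(h)=q'(h)=0, \qquad \text{and write}\quad q_0=q(1),\quad q_1=q'(1).
\end{equation}
  These conditions will remove higher 4D derivatives from the linearized equations.
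  The idea of choosing couplings to this end is familiar for maximally symmetric
  backgrounds, see, e.g., \cite{BC}. We expand \rf{act} around \rf{ds} in three steps.

\noi
{\bf (a)} Any nearby metric can be written as
\[
     ds^2 = g\mn dx^\mu dx^\nu
          + \gamma_{ab}(dy^a+B^a_\mu dx^\mu)(dy^b+B^b_\nu dx^\nu),
\]
  with all functions depending on both $x^\mu$ and $y^a$. We use an orthonormal frame
  whose last $n$ vectors are tangent to the fibres $x^\mu={\rm const}$. Let $X_{ABCD}$
  be the deviation of the frame components of the Riemann tensor from their background
  values. Hats will mark the intrinsic curvature of a fibre, $K_{\mu ab}$ is its
  extrinsic curvature, and $K_\mu=K_{\mu a}{}^a$. The Gauss equation gives, exactly,
\begin{equation}                                                  \label{Gauss}
     X^{ab}{}_{ab} = \hat R - n(n-1) + K_{\mu ab}K^{\mu ab} - K_\mu K^\mu .
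\end{equation}
  To first order, $K_{\mu ab}=\half(\nabla_\mu\delta\gamma_{ab}-\nabla_aB_{\mu b}
  -\nabla_bB_{\mu a})$, and the Gauss, Codazzi and Ricci equations read
\begin{equation}                                                  \label{GCR}
     X^{ab}{}_{cd}=\delta\hat R^{ab}{}_{cd}, \qquad
     X_{abc\mu}=\nabla_aK_{\mu bc}-\nabla_bK_{\mu ac}, \qquad
     X_{ab\mu\nu}=-\half(\nabla_aF_{\mu\nu b}-\nabla_bF_{\mu\nu a}),
\end{equation}
  where $F_{\mu\nu a}=\nabla_\mu B_{\nu a}-\nabla_\nu B_{\mu a}$.

\noi
{\bf (b)} The background operator $\bar\cR$ has the eigenvalues $e_I=h,\,0,\,1$ on
  two-forms with zero, one and two internal indices, respectively. For a monomial, and
  hence for any polynomial,
\begin{equation}                                                  \label{trQ}
     \tr Q(\bar\cR+X) = \tr Q(\bar\cR) + \sum_I q(e_I)X^I{}_I
       + \frac12\sum_{I,J}\frac{q(e_I)-q(e_J)}{e_I-e_J}X^I{}_JX^J{}_I + O(X^3),
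\end{equation}
  where the quotient means $q'(e_I)$ if $e_I=e_J$. By \rf{qcond}, a term survives only
  if $I$ or $J$ is purely internal. Using \rf{Gauss}, we get to second order
\begin{align}
   -2\tr Q(\cR) &= -2\tr Q(\bar\cR) - q_0\big[\hat R-n(n-1)\big] + L_Q,  \label{Qexp}\\
   L_Q &= -q_0\Big[K_{\mu ab}K^{\mu ab}-K_\mu K^\mu + X_{abc\mu}X^{abc\mu}
          + \frac{X_{ab\mu\nu}X^{ab\mu\nu}}{2(1-h)}\Big]
          - \frac{q_1}{4}X_{abcd}X^{abcd}.                               \label{LQ}
\end{align}
  By \rf{GCR}, each perturbation in $L_Q$ carries at most one 4D derivative.

\noi
{\bf (c)} We define Euler--Lagrange tensors by
  $\delta\int\!\sqrt{g_D}\,L=-\int\!\sqrt{g_D}\,E^{AB}\delta g_{AB}$. That of the term
  $\hat R-n(n-1)$, which does not involve $B^a_\mu$, has $\hat E^\mu_a=0$ and
\begin{equation}                                                  \label{Ehat}
   \hat E^\mu_\nu=-\half[\hat R-n(n-1)]\delta^\mu_\nu, \qquad
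   \hat E^a_b=\hat G^a_b+\half n(n-1)\delta^a_b
        -\frac{(\nabla^a\nabla_b-\delta^a_b\Delta)\sqrt{g_4}}{\sqrt{g_4}},
\end{equation}
  where $\Delta=\nabla^a\nabla_a$, $g_4=|\det g\mn|$, and $G$ denotes an Einstein
  tensor. That of the Lovelock part is
  $E^A_B=-\sum_i\alpha_i2^{-i-1}\delta^{AA_1\ldots A_{2i}}_{BB_1\ldots B_{2i}}
  R^{B_1B_2}{}_{A_1A_2}\cdots$. On the product of a $d$-dimensional space of curvature
  $h$ and a unit $\S^m$, the invariant $\cL_i$ equals
\[
   \cL_i[d,m]=\sum_k\binom ik (d)_{2k}\,(m)_{2i-2k}\,h^k, \qquad
   (m)_k=m(m-1)\cdots(m-k+1).
\]
  When one Riemann factor in $E^A_B$ is varied, the indices of the others run over the
  $D-3$ directions not yet used. Therefore
\begin{equation}                                                  \label{Nj}
   \delta E^A_B=-\frac14\sum_{C,C',M,M'}N_j\,\delta^{ACC'}_{BMM'}X^{MM'}{}_{CC'},
   \qquad N_j=\sum_i i\,\alpha_i\,\cL_{i-1}[1+j,\,n-j],
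\end{equation}
  where $j=0,\ldots,3$ is the number of internal indices among $A,C,C'$. For $n=2$ the
  constant $N_3$ drops out of all equations.

\medskip
  On the background, $E^\mu_\nu=-\half\sum\alpha_i\cL_i[3,n]\,\delta^\mu_\nu$,
  $E^a_b=-\half\sum\alpha_i\cL_i[4,n-1]\,\delta^a_b$, $\hat E^\mu_\nu=0$ and
  $\hat E^a_b=(n-1)\delta^a_b$. The explicit form of $\cL_i[d,m]$ gives
\begin{align*}
   \cL_i[3,n]-\cL_i[3,n-1]&=2i(n-1)\,\cL_{i-1}[3,n-2],\\
   \cL_i[4,n-1]-\cL_i[3,n-1]&=6ih\,\cL_{i-1}[2,n-1].
\end{align*}
  A quantum vacuum with the symmetry of \rf{ds} has $T^\mu_\nu=-\rho\delta^\mu_\nu$
  and $T^a_b=p\,\delta^a_b$, in units of $m_D^{D-2}/r^2$. The exact background
  equations are thus
\begin{equation}                                                  \label{bg}
   \sum_i\alpha_i\cL_i[3,n]-2\tr Q(\bar\cR)=2\rho, \qquad
   (n-1)(N_2-q_0)-3hN_1=\rho+p .
\end{equation}
  We put $\rho=p=0$ except where the Casimir energy is mentioned. An acceptable state
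  should meet the following requirements:

\noi
  1. As in \cite{BB}, the extra space is classical and unobservable:
  $r_0\ll r\lesssim10^{-17}$ cm.

\noi
  2. The state is {\it stable}. By this we mean that the second-order action for
  arbitrary perturbations reduces to a sum of 4D Einstein, Maxwell, Fierz--Pauli, Proca
  and Klein--Gordon actions with strictly positive kinetic coefficients. Only the
  graviton and the $SO(n+1)$ gauge fields are massless. All other fields have $m^2>0$,
  and those of spin two obey the Higuchi bound $m^2>2H^2$ \cite{Higuchi}.

\noi
  3. There is a {\it gap}: the nonzero values of $m^2r^2$ are bounded below by a
  positive constant that does not tend to zero with $Hr$.

\medskip
  We first find the spectrum of \rf{act}. We then apply the result to quadratic and
  Lovelock gravity, where the requirements cannot be met, and to models with $Q\ne0$,
  where they can.

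\section{Small perturbations of a stationary state}

  The Lagrangian $L-L_Q$ is stationary at the background. Up to total derivatives, the
  second-order Lagrangian is therefore
\begin{equation}                                                  \label{L2}
   L^{(2)}=-\half\,\delta g_{AB}\,\cE^{AB}+L_Q, \qquad \cE=\delta E-q_0\,\delta\hat E .
\end{equation}
  By \rf{Ehat} and \rf{Nj},
\begin{align}
   \cE^\mu_\nu&=N_0\,\delta G^\mu_\nu
        +N_1\big(X^{\mu a}{}_{\nu a}-\delta^\mu_\nu X^{\sigma a}{}_{\sigma a}\big)
        -\half(N_2-q_0)\,\delta^\mu_\nu X^{ab}{}_{ab},                  \nonumber\\
   \cE^\mu_a&=N_1X^{\mu\nu}{}_{a\nu}+N_2X^{\mu b}{}_{ab},               \label{E}\\
   \cE^a_b&=(N_3-q_0)\,\delta\hat G^a_b
        +N_2\big(X^{\mu a}{}_{\mu b}-\delta^a_bX^{\mu c}{}_{\mu c}\big)
        -\half N_1\delta^a_bX^{\mu\nu}{}\mn
        +\half q_0(\nabla^a\nabla_b-\delta^a_b\Delta)\,g\MN\delta g\mn , \nonumber
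\end{align}
  where $G^\mu_\nu$ is the Einstein tensor of $g\mn$. If $B^a_\mu=0$, then
\begin{equation}                                                  \label{Xmix}
   X_{\mu a\nu b}=-\half\nabla_\mu\nabla_\nu\delta\gamma_{ab}
                  -\half\nabla_a\nabla_b\,\delta g\mn .
\end{equation}

  We expand in orthonormal harmonics on $\S^n$: scalars $Y$ ($l\ge0$), transverse
  vectors $Y_a$ ($l\ge1$) and transverse traceless tensors $Y_{ab}$ ($l\ge2$,
  $n\ge3$). Their eigenvalues of $-\Delta$ are $\lambda$, $\lambda-1$ and $\lambda-2$,
  respectively \cite{RO}, where
\[
   \lambda=l(l+n-1), \qquad \lambda-n=(l-1)(l+n).
\]
  Different harmonics decouple by $O(n+1)$ symmetry. Diffeomorphisms remove the part
  of $B_{\mu a}$ along $\nabla_aY$, and the parts of $\delta\gamma_{ab}$ along
  $\nabla_{(a}Y_{b)}$ and the traceless $\nabla_a\nabla_bY$. The gauge parameters are
  found algebraically, so this gauge may be imposed in the action, as in Einstein
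  gravity \cite{HLZ}. The three sectors below contain all that remains. Quadratic
  expressions are understood as integrated over $\S^n$. Commuting derivatives, we have
  for any symmetric tensor $K_{ab}$
\begin{equation}                                                  \label{cod}
   (\nabla_aK_{bc}-\nabla_bK_{ac})^2
   =2\big[-K^{ab}\Delta K_{ab}-(\nabla^aK_{ab})^2+nK_{ab}K^{ab}-(K^a_a)^2\big].
\end{equation}

\noi
  In the {\bf tensor sector}, $\delta\gamma_{ab}=t(x)Y_{ab}$. Then
  $\delta\hat G^a_b=\delta\hat R^a_b=\half\lambda tY^a_b$ and
  $\cE^a_b=\half[-N_2\Box t+(N_3-q_0)\lambda t]Y^a_b$, where
  $\Box=\nabla^\mu\nabla_\mu$. Also, $K_{\mu ab}^2=\frac14(\d t)^2$, and \rf{cod} gives
  $X_{abc\mu}^2=\half(\lambda+n-2)(\d t)^2$.

  To find $X_{abcd}^2$, let $\hat X^{ab}{}_{cd}=\hat R^{ab}{}_{cd}-\delta^{ab}_{cd}$,
  with contractions $\hat X_{ab}$ and $\hat X$. Identically,
\[
   \hat X_{abcd}^2-4\hat X_{ab}^2+\hat X^2=\hat\cL_2-2(n-2)(n-3)\hat R+(n)_4 .
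\]
  The right-hand side is an $n$-dimensional Lovelock Lagrangian, stationary at the
  unit sphere. For it, the coefficient in \rf{Nj} is
  $2(n-3)(n-4)-2(n-2)(n-3)=-4(n-3)$, so its second-order part is
  $2(n-3)\,tY^b_a\,\delta\hat G^a_b$. Hence $X_{abcd}^2=\lambda(\lambda+n-3)t^2$, and
\begin{equation}                                                  \label{LT}
   L_T=-\tfrac14\big[N_2+q_0(2\lambda+2n-3)\big](\d t)^2
       -\tfrac14\lambda\big[N_3-q_0+q_1(\lambda+n-3)\big]t^2 .
\end{equation}

\noi
  In the {\bf vector sector}, $B_{\mu a}=V_\mu(x)Y_a$ and
  $F\mn=\nabla_\mu V_\nu-\nabla_\nu V_\mu$. Here $K_{\mu ab}=-V_\mu U_{ab}$ with
  $U_{ab}=\nabla_{(a}Y_{b)}$, and commutation of derivatives gives
\begin{gather*}
   \nabla^aU_{ab}=-\half(\lambda-n)Y_b, \qquad U_{ab}^2=\half(\lambda-n),\\
   -\Delta U_{ab}=(\lambda-n-2)U_{ab}, \qquad
   (\nabla_aY_b-\nabla_bY_a)^2=2(\lambda+n-2).
\end{gather*}
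  Thus $X_{abc\mu}^2=\half(\lambda-n)(\lambda+n-4)V^2$ and
  $X_{ab\mu\nu}^2=\half(\lambda+n-2)F\mn F\MN$. In \rf{E} we have
  $X^{\mu\nu}{}_{a\nu}=-\half\nabla_\nu F^{\nu\mu}Y_a$ and
  $X^{\mu b}{}_{ab}=\half(\lambda-n)V^\mu Y_a$. Altogether,
\begin{equation}                                                  \label{LV}
   L_V=-\frac14\Big[N_1+q_0\frac{\lambda+n-2}{1-h}\Big]F\mn F\MN
       -\frac12(\lambda-n)\big[N_2+q_0(\lambda+n-3)\big]V_\mu V^\mu .
\end{equation}
  The modes with $l=1$ are the massless $SO(n+1)$ gauge fields.

\noi
  In the {\bf scalar sector}, $\delta g\mn=\tau\mn(x)Y$ and
  $\delta\gamma_{ab}=2\psi(x)\gamma_{ab}Y$. Now
\[
   K_{\mu ab}^2-K_\mu^2=-n(n-1)(\d\psi)^2, \qquad
   X_{abc\mu}^2=2(n-1)\lambda(\d\psi)^2 .
\]
  Further, $X^{ab}{}_{cd}=-4\delta^{[a}_{[c}S^{b]}_{d]}$, where
  $S_{ab}=\psi(\nabla_a\nabla_b+\gamma_{ab})Y$ obeys $S^a_a=-(\lambda-n)\psi Y$ and
  $S_{ab}^2=(\lambda-1)(\lambda-n)\psi^2$. Consequently,
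\begin{gather*}
   X^{ab}{}_{ab}=2(n-1)(\lambda-n)\psi Y,\\
   X_{abcd}^2=4(n-2)S_{ab}^2+4(S^a_a)^2=4(n-1)(\lambda-n)(\lambda-2)\psi^2 .
\end{gather*}
  We put $\tau=\tau^\mu_\mu$ and introduce the divergence-free operator
  $\cD\mn=\nabla_\mu\nabla_\nu-g\mn(\Box+3h)$, for which
  $X^{\mu\nu}{}\mn=Y\cD\MN\tau\mn$. Using \rf{L2}--\rf{Xmix} and the background
  relation $(n-1)(N_2-q_0)=3hN_1$, we obtain
\begin{align}
   L_S&=L_{\rm FP}[\tau]+\tau\MN(\cD\mn u+\lambda g\mn v)+L_\psi,
        \qquad u=nN_1\psi,\quad v=3hN_1\psi,                            \label{LS}\\
   L_{\rm FP}[\tau]&=-\half N_0\,\tau^\nu_\mu\,\delta G^\mu_\nu[\tau]
        -\tfrac14N_1\lambda\,(\tau\mn\tau\MN-\tau^2),                   \label{FP}\\
   L_\psi&=\big[3nhN_1-2(n-1)(\lambda-n)q_0\big](\d\psi)^2              \nonumber\\
      &\qquad-(n-1)(\lambda-n)\big[q_1(\lambda-2)-(n-2)(N_3-q_0)\big]\psi^2 .
\end{align}
  Equation \rf{FP} is the Fierz--Pauli Lagrangian with $m^2=N_1\lambda/N_0$; for $l=0$
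  it describes the graviton.

  The mixing in \rf{LS} is removed, as in \cite{HLZ}, by a shift
  $\tau\mn=\tilde\tau\mn+2\chi g\mn+2\nabla_\mu\nabla_\nu\sigma$ whose added part
  solves the equation for $\tau\mn$. For this part
  $\delta G^\mu_\nu=-2\cD^\mu_\nu\chi$, and the equation becomes
\[
   \cD\mn(N_1\lambda\sigma-2N_0\chi-u)+\lambda g\mn\big[3N_1(h\sigma-\chi)-v\big]=0 .
\]
  For $l\ge1$ and $\lambda\ne\theta$ it is solved by
\begin{equation}                                                  \label{shift}
   \sigma=\frac{u-2N_0v/(3N_1)}{N_1(\lambda-\theta)}, \qquad
   \chi=h\sigma-\frac{v}{3N_1}, \qquad \theta\equiv\frac{2hN_0}{N_1},
\end{equation}
  and for $l=0$ by $\sigma=0$, $\chi=-u/(2N_0)$. The shift is local and invertible,
  and it leaves
\begin{equation}                                                  \label{rem}
   L_S=L_{\rm FP}[\tilde\tau]+L_\psi+3\,\d\chi\cdot\d u-\lambda\,\d\sigma\cdot\d v
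       +4\chi(\lambda v-3hu).
\end{equation}
  For $l\ge1$, \rf{shift} gives $\sigma=(n-\theta)\psi/(\lambda-\theta)$ and
  $\chi=-h(\lambda-n)\psi/(\lambda-\theta)$. The scalar part of \rf{rem} is then
  $-(\lambda-n)[Z_l(\d\psi)^2+M_l\psi^2]$, with
\begin{equation}                                                  \label{ZM}
\begin{aligned}
   Z_l&=2(n-1)q_0+3hN_1\frac{n-\theta}{\lambda-\theta},\\
   M_l&=(n-1)\big[q_1(\lambda-2)-(n-2)(N_3-q_0)\big]
        +12h^2N_1\frac{\lambda-n}{\lambda-\theta}.
\end{aligned}
\end{equation}
  It vanishes for $l=1$, as it must, since $\nabla_aY$ is then a conformal Killing
  vector and $\psi$ is pure gauge. For $l=0$ (the radion) the scalar part is
  $-Z_0(\d\psi)^2-M_0\psi^2$, with
\begin{equation}                                                  \label{ZM0}
\begin{aligned}
   Z_0&=\frac{3n^2N_1^2}{2N_0}-3nhN_1-2n(n-1)q_0,\\
   M_0&=n(n-1)\big[2q_1+(n-2)(N_3-q_0)\big]-\frac{6n^2hN_1^2}{N_0}.
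\end{aligned}
\end{equation}

  Equations \rf{LT}, \rf{LV}, \rf{FP}, \rf{ZM} and \rf{ZM0} give the complete spectrum.
  Two known cases serve as checks. In Einstein gravity ($Q=0$, $N_j=1$, $3h=n-1$) we
  recover the scalar masses $M_l/Z_l=\lambda-2(n-1)$ \cite{HLZ}. In
  Einstein--Gauss--Bonnet gravity, $N_0$ and $N_2$ coincide with the tensor kinetic
  coefficients of \cite{DL}, and $N_1/N_0$ and $N_3/N_2$ with the squared internal
  velocities found there.

\section{Stationary states in quadratic and Lovelock gravity}

  Let $Q=0$. The gauge fields in \rf{LV} require $N_1>0$, while \rf{bg} gives
  $N_2=3hN_1/(n-1)$. The couplings therefore cancel from the vector masses:
\begin{equation}                                                  \label{tower}
   m_l^2=\frac{3(l-1)(l+n)}{n-1}\,H^2 .
\end{equation}
  Adding a function $f(R)$ changes nothing here. To second order it only redefines
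  $\alpha_0$ and $\alpha_1$ and adds $\half f''(\delta R)^2$, and $\delta R=0$ in the
  vector and tensor sectors. Hence {\it no Lovelock theory, with or without an $f(R)$
  term, has a stable vacuum \rf{ds} with a gap.} For $H=0$ the whole tower is massless;
  such a degeneracy of Euler-form actions was discussed in \cite{RW88}. This applies,
  in particular, to the spherical vacua of \cite{Ohashi}.

  We turn to the theory \rf{quad}, written as
  $L=f(R)+c_2\cL_2+(c_1+4c_2)R_{AB}R^{AB}$ with $f=F-c_2R^2$, and assume
  $0\le h\le1/6$. (Four-derivative gravity at $h=0$ was analysed in \cite{RW87}, and we
  claim no priority for that case.)

  Let first $c_1+4c_2\ne0$. For transverse traceless $\tau\mn$ with $l=0$ we have
  $\delta R^\mu_\nu=-\half z\tau^\mu_\nu$, where $z=\Box-2h$. Their Lagrangian is
  $\frac14\tau\MN z[(c_1+4c_2)z+{\rm const}]\tau\mn$. Its propagator has either a
  double pole or two poles with opposite residues. This is the usual spin-two ghost
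  \cite{Stelle}.

  If $c_1+4c_2=0$, then \rf{tower} holds, and stability requires $N_1>0$ and $h>0$.
  By \rf{Nj} and \rf{bg},
\[
   N_j-N_{j+1}=4c_2\big[n-j-1-(j+1)h\big], \qquad
   4c_2=\frac{(1-\epsilon)N_1}{n-2-2h}, \qquad
   \epsilon\equiv\frac{N_2}{N_1}=\frac{3h}{n-1}.
\]
  There are three cases.

\noi
  For $n=2$ we find $N_0/N_1=-(1-6h+3h^2)/(2h)<0$, so the graviton is a ghost.

\noi
  For $n\ge4$ we have $N_2>0$ and
\[
   \frac{N_3}{N_1}=\epsilon-(1-\epsilon)\frac{n-3-3h}{n-2-2h}
   \le\frac16-\frac56\cdot\frac14<0,
\]
  so all the modes \rf{LT} are tachyons.

\noi
  For $n=3$ we have $N_0/N_1=3+3h^2/(2-4h)$, $N_3/N_1\ge9h/2$ and $\theta<3$, so that
  $Z_l>0$ for $l\ge2$. If $f''=0$ on the background, then $M_l$ tends to
  $-2N_3+12h^2N_1<0$ as $l\to\infty$, and there are tachyons. If $f''\ne0$, we replace
  $\half f''(\delta R)^2$ by $\varphi\,\delta R-\varphi^2/(2f'')$, where
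\[
   \delta R=\cD\MN\tau\mn+\lambda\tau-2n\Box\psi+2(n-1)(\lambda-n)\psi .
\]
  This adds $\varphi$ to both $u$ and $v$ in \rf{LS}, and adds no $(\d\varphi)^2$ term
  to $L_\psi$. By \rf{shift} and \rf{rem}, the coefficient of $-(\d\varphi)^2$ is
\[
   \frac{2\lambda\,[1-N_0/(3N_1)]-3h}{N_1(\lambda-\theta)}<0 .
\]
  The kinetic matrix of $(\psi,\varphi)$ is thus indefinite for $l\ge2$, and one
  scalar is a ghost.

\medskip
  We conclude that {\it for any $F$, $c_1$, $c_2$ and $n\ge2$, the theory \rf{quad} has
  no stable vacuum \rf{ds} with $H^2r^2\le1/6$.}

  The example of \cite{BB}, with $n=3$ and $F=R-2\Lambda_D$, has a growing mode already
  at $l=0$, even with the Casimir term kept. We take the limit $H=0$ and the metric
  $\e^{2\chi}\eta\mn dx^\mu dx^\nu+\e^{2\psi}d\Omega_3^2$. The derivative-free part of
  $L$ is $-2w$, where
\[
   w=\Lambda_D-3\e^{-2\psi}+\tfrac32\kappa\,\e^{-4\psi}+\rho\,\e^{-7\psi}, \qquad
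   \kappa=-4(c_1+c_2).
\]
  The parameters of \cite{BB} give $\rho\approx5\times10^{-10}$. The conditions
  $w(0)=w'(0)=0$ imply $\kappa=1-7\rho/6$ and $w''(0)=30-18\kappa$. At second order,
  the derivative terms coming from $R$ are
  $6(\d\chi)^2+18\,\d\chi\cdot\d\psi+6(\d\psi)^2$, and those from the quadratic
  invariants are
  $6\kappa(\d\psi)^2-3\kappa[(\Box\chi)^2+(\Box\psi)^2]+18c_1\Box\chi\,\Box\psi$.
  With $z=\Box$, the sum is
\[
   L^{(2)}=-3z(\kappa z+2)\chi^2-18z(1-c_1z)\chi\psi
           -3\big[\kappa z^2+2(1+\kappa)z+10-6\kappa\big]\psi^2 .
\]
  The determinant of this form is $9zP(z)$, where
\[
   P(z)=(\kappa z+2)\big[\kappa z^2+2(1+\kappa)z+10-6\kappa\big]-9z(1-c_1z)^2 .
\]
  For every $c_1$, the roots $z_i=m_i^2$ of $P$ obey
\[
   \sum_i\frac1{z_i}=-\frac{P'(0)}{P(0)}
   =-\frac{14\kappa-6\kappa^2-5}{20-12\kappa}=-\frac38+O(\rho).
\]
  There are at most three roots, so one of them has ${\rm Re}\,z<0$ and
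  $|z|\le8+O(\rho)$. The corresponding mode grows exponentially. The slow-change
  approximation misses it because $|c_1+c_2|\approx r^2/4$: the discarded terms are
  already important at the radion mass, $m^2\approx8/r^2$, that this approximation
  predicts.

\section{A stable stationary state}

  With $Q\ne0$, the background equation no longer ties $N_2$ to $H^2$. Suppose that
\begin{equation}                                                  \label{cond}
   N_0,\ N_1,\ q_0>0, \qquad \theta<n, \qquad |N_3-q_0|<q_1, \qquad Z_0>0,
   \qquad M_0>0 .
\end{equation}
  Then $N_2\ge q_0>0$ by \rf{bg}, and all kinetic coefficients of section 2 are
  positive. The massive spin-two fields have $m^2=N_1\lambda/N_0$, which exceeds $2h$
  because $\lambda\ge n>\theta$. The radion has $m^2=M_0/Z_0>0$. The other massive
  fields have $l\ge2$, that is, $\lambda\ge2n+2$, and by \rf{LV}, \rf{LT} and \rf{ZM},
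\begin{equation}                                                  \label{masses}
\begin{gathered}
   m_V^2=\frac{(\lambda-n)\,[N_2+q_0(\lambda+n-3)]}{N_1+q_0(\lambda+n-2)/(1-h)},\\
   m_T^2\ge\frac{q_1\lambda(\lambda+n-4)}{N_2+q_0(2\lambda+2n-3)}, \qquad
   m_S^2\ge\frac{(n-1)\,q_1(\lambda-n)}{2(n-1)q_0+3hN_1}.
\end{gathered}
\end{equation}
  Each of these exceeds $C\lambda$, where $C>0$ is independent of $l$ and continuous in
  the parameters. So the finitely many inequalities \rf{cond} ensure stability of the
  whole spectrum.

  To satisfy \rf{qcond} we choose
\begin{equation}                                                  \label{Q}
   Q(x)=\frac{q_0}{3}x^3 \quad (h=0), \qquad
   Q(x)=\frac{q_0}{(1-h)^2}\Big(\frac{x^5}{5}-\frac{hx^4}{2}+\frac{h^2x^3}{3}\Big)
   \quad (h\ge0).
\end{equation}
  For the cubic, $q_1=2q_0$. For the quintic, $q=q_0x^2(x-h)^2/(1-h)^2$ and
  $q_1=2q_0(2-h)/(1-h)\ge4q_0$. The second equation in \rf{bg} determines $q_0$, and the
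  first then determines $\Lambda_D$. We put $\alpha_i=0$ for $i>3$ and choose the
  remaining couplings so that $N_2=N_3=1$ at $h=0$, where
  $N_j=\alpha_1+2\alpha_2(n-j)_2+3\alpha_3(n-j)_4$:
\begin{equation}                                                  \label{alpha}
\begin{array}{llll}
   n=2,3:\quad & \alpha_1=1, & \alpha_2=0, & \alpha_3=0;\\[2pt]
   n=4:        & \alpha_1=1, & \alpha_2=0, & \alpha_3=-1/144;\\[2pt]
   n\ge5:      & \alpha_1=1+\frac14(n-2)_4,\quad
               & \alpha_2=-\frac14(n-4)(n-5),\quad & \alpha_3=1/12.
\end{array}
\end{equation}
  At $h=0$ we then have $q_0=1$, $N_3-q_0=0$, $\theta=0$ and $M_0=2n(n-1)q_1>0$.
  It remains to check $N_0$, $N_1$ and $Z_0$; by \rf{ZM0}, $N_1^2/N_0\ge4/3$ suffices
  for $Z_0>0$.

  For $n=2,3$ we have $N_0=N_1=1$ and $Z_0=n(4-n)/2>0$. For $n=4$ we have $N_1=1$ and
  $N_0=1/2$. For $n\ge5$,
\[
   N_1=1+2(n-2)(n-4)\ge7, \qquad N_0=N_1+2(n-1)(2n-7),
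\]
  so that $5N_1-N_0=2(2n-9)(n-3)>0$ and $N_1^2/N_0>7/5$.

  Thus \rf{cond} holds at $h=0$ in every case. In the quintic family all quantities in
  \rf{cond} are continuous in $h$. The inequalities therefore hold on an interval
  $0\le h\le h_n$ with $h_n>0$, on which the nonzero masses have a common positive
  lower bound. This proves our main result:

\noi
  {\it For every $n\ge2$, the theory \rf{act} with the couplings \rf{alpha} and the
  cubic $Q$ has an exact vacuum \rf{ds} with $H=0$. With the quintic $Q$ it has such a
  vacuum for any prescribed $H^2r^2\in[0,h_n]$. These vacua are stable under all linear
  perturbations, and their gap is uniform in $H$.}

\medskip
  By section 3, no Lagrangian of degree less than three in the Riemann tensor has such
  a vacuum.

  For $n=3$, the case used in \cite{BB}, the cubic model is simply
\begin{equation}                                                  \label{cubic}
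   L=R-\frac{4}{r^2}-\frac{r^4}{12}\,R^{AB}{}_{CD}R^{CD}{}_{MN}R^{MN}{}_{AB},
\end{equation}
  and its spectrum is given in table 1.

\begin{table}[h]
\caption{The complete spectrum of the model \rf{cubic}; $\lambda=l(l+2)$.}
\centering
\begin{tabular}{llll}
\hline
 Field & Range of $l$ & $m^2r^2$ & Lowest nonzero value\\
\hline
 spin two, $\tilde\tau\mn$ & $l\ge0$ & $\lambda$ & $3$\\
 vector, $V_\mu$ & $l\ge1$ & $(\lambda-3)(\lambda+1)/(\lambda+2)$ & $9/2$\\
 scalar, $\psi$  & $l\ge2$ & $\lambda-2$ & $6$\\
 scalar, $t$     & $l\ge2$ & $\lambda^2/(\lambda+2)$ & $32/5$\\
 radion          & $l=0$   & $16$ & $16$\\
\hline
\end{tabular}
\end{table}

  In the quintic model with $n=3$ one can take $h_3=1/5$. Indeed, for $h\le1/5$ we have
  $N_j=1$, $\theta=2h$, $q_0=1-3h/2\ge0.7$ and $q_1\ge2.8$, whence
\[
   0<Z_0=\tfrac32+9h\le3.3, \qquad M_0=12q_1-45h\ge24.6,
\]
  and \rf{cond} holds. Since $\lambda\ge8$ in \rf{masses}, we also get
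  $m_V^2\ge(\lambda-3)(1-h)\lambda/(\lambda+1)>3$, $m_T^2>\lambda$ and $m_S^2>6$.
  The lightest massive field is thus the first spin-two excitation, with $m=\sqrt3/r$,
  from $H=0$ up to $H=1/(\sqrt5\,r)$.

  The coefficients of the quintic depend on $H$. This can be avoided by a nonpolynomial
  $Q$, because \rf{trQ} holds, by Cauchy's formula, for any $Q$ holomorphic near the
  eigenvalues of $\bar\cR$. For $n=3$, let $Q=0$ on a disc containing $0$ and $H^2$,
  and $Q=c_3x^3/3$ on a disjoint disc containing $1/r^2$. Then
  $q_0=q_1/2=c_3/r^4=1-3h/2$, the inequalities \rf{cond} again hold for $h\le1/5$, and
  \rf{bg} gives
\[
   \Lambda_D\sqrt{c_3}=(2+9h/2)\sqrt{1-3h/2}=2+3h+O(h^2).
\]
  In this version a small $H$ is selected by $\Lambda_D$ alone.

  We now restore the {\bf Casimir energy}. Equations \rf{bg} can be solved for $q_0$
  and $\Lambda_D$ whatever the values of $\rho$ and $p$, so the background with the
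  prescribed $H$ and $r$ remains an exact solution. For $n=3$ and $H=0$ the Casimir
  density scales as $r^{-7}$ \cite{CW}, so that $p=4\rho/3$. The cubic model then has
  $q_0=1-7\rho/6$ and $\Lambda_Dr^2=2+\rho/6$. If the Casimir energy is treated as a
  potential, as in \cite{BB}, then by \rf{Qexp} and \rf{LQ} the $l=0$ Lagrangian is, to
  second order,
\[
   \e^{3\psi}\big[R_4+6(1+q_0)(\d\psi)^2-2w\big], \qquad
   w=\Lambda_D-3\e^{-2\psi}+q_0\e^{-6\psi}+\rho\,\e^{-7\psi},
\]
  where $R_4$ is the 4D scalar curvature. The rescaling $g\mn\to\e^{-3\psi}g\mn$ gives
\[
   Z_0=\tfrac{27}{2}-6(1+q_0)=\tfrac32+7\rho, \qquad M_0=w''(0)=24+7\rho .
\]
  The radion stays stable for all $\rho>-3/14$. The estimate of \cite{BB} is
  $\rho\sim10^{-4}(r_0/r)^5$, which is $10^{-9}$ for $r=10\,r_0$.

  In the {\bf Jordan frame}, the 4D Planck mass for $n=3$ is given by
  $m_4^2=2\pi^2r^3/r_0^5$. The choice $r=10\,r_0$ leads to
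  $r\approx1.4\times10^3/m_4\sim10^{-29}$ cm, in agreement with requirement 1, and to a
  lightest nonzero mass of about $1.2\times10^{-3}m_4$. The observed value
  $\Lambda_{\rm eff}=3H^2\sim10^{-120}m_4^2$ corresponds to $h\sim10^{-114}$, well inside
  the stable range. The {\bf Einstein frame} differs on this background by a constant
  rescaling, so the mass ratios and the stability properties are the same. In both
  frames $\Lambda_Dr^2$ must be tuned with an accuracy of order $h$, so the fine tuning
  found in \cite{BB} remains.

\section{Concluding remarks}

  We have found the full linear spectrum of a class of curvature-nonlinear theories on
  $dS_4\times\S^n$ and its 4D-flat limit, and have used it to construct stable states
  of the extra dimensions. They improve on the stationary state of \cite{BB} and on the
  spherical compactifications of \cite{Ohashi,Aguilar} in three respects:
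  (i) stability is established for every Kaluza--Klein mode at all frequencies,
  (ii) a gap of order $1/r$ is shown to persist as $H\to0$, and (iii) every $n\ge2$ is
  allowed. The quadratic theory \rf{quad} has no stable vacuum at small $H$, and
  Lovelock gravity has none with a gap.

  Our stability results are classical and linear. The Lagrangian is taken as exact,
  with the term $\tr Q(\cR)$ comparable to $R$. Its field equations are of fourth order
  on general backgrounds, so additional modes may appear beyond the linear
  approximation, as happens in other cubic theories \cite{PDS}. The response of the
  quantum vacuum to rapid or inhomogeneous deformations is a nonlocal one-loop effect
  (see \cite{Dragilev}), and we have not computed it. These questions remain open, as do
  tunnelling out of the new vacua and a similar analysis for evolving extra dimensions,
  such as those of the second model of \cite{BB}.

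\end{document}
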